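\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bid}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\title{The Square-Root Price of False-Name-Proofness\\ in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction is false-name-proof (FNP) if no bidder gains by misreporting or by bidding under several identities.
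Yokoo, Sakurai and Matsubara \cite{YSM04} show that no FNP combinatorial auction is efficient, which raises the question of how much welfare must be lost.
Iwasaki et al.\ \cite{ICO10} answer it for deterministic mechanisms that satisfy an additional independence axiom.
We answer it for arbitrary randomized mechanisms, as a function of the number of bidders $n$: the optimal approximation ratio is $\sqrt n$, up to polylogarithmic factors.
Our main result is a lower bound of $\Omega(\sqrt n/\log^3 n)$.
It needs no independence axiom and no computational restriction, and it holds even if incentives are only required in expectation and every bidder has at most two desired bundles, one containing the other.
A lottery with VCG payments and ratio $O(\sqrt{n\log n})$ shows that the exponent is tight.
\end{abstract}

\section{Introduction}

In a combinatorial auction, $m$ items are divided among $n$ bidders who have values for bundles.
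When each bidder has one identity, the VCG mechanism makes truthful bidding a dominant strategy and maximizes welfare.
Online, and on permissionless platforms in particular, identities are free, and a bidder may split her demand among several accounts or add bids whose only purpose is to move prices.
Mechanisms that withstand this are called \emph{false-name-proof} (FNP).

Yokoo, Sakurai and Matsubara \cite{YSM04} show that VCG is not FNP, and that neither is any other efficient mechanism.
A simple FNP alternative is to sell all the items as one bundle in a second-price auction, but this may lose a factor of $\min\{n,m\}$ in welfare.
Iwasaki et al.\ \cite{ICO10} ask whether such a loss is necessary.
They show that a \emph{deterministic} FNP mechanism satisfying an axiom called \emph{independence of irrelevant good} guarantees at most a $2/(m+1)$ fraction of the optimal welfare.
Their bound does not apply once lotteries are allowed or the axiom is dropped, so the basic question remains:
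\emph{how much welfare must be lost because of false names alone?}

We determine the answer in terms of the number of bidders, up to polylogarithmic factors:
\begin{itemize}
\item In Theorem~\ref{thm:main}, our main result, we show that with sufficiently many items every randomized FNP mechanism has approximation ratio $\Omega(\sqrt n/\log^3 n)$ on profiles with at most $n$ bidders.
This holds even if all bids are single-minded or have two nested desired bundles.

\item In Corollary~\ref{cor:poly}, we show that for every fixed $\eta>0$, polynomially many items suffice for a lower bound of $n^{1/2-\eta}$.

\item In Theorem~\ref{thm:upper}, we show that the exponent $1/2$ cannot be raised, by analyzing an FNP lottery with ratio $O(\sqrt{n\log n})$ for all monotone valuations and any number of items.
\end{itemize}
Our bounds are tight in $n$.
They do not determine the optimal exponent in terms of $m$, a point we return to in Section~\ref{sec:discussion}.

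\subsection{Technical Overview}

This overview is informal.
The plan is to show that a bidder's utility must grow almost \emph{quadratically} with her value.
Suppose that the mechanism has ratio $\rho$, and consider a market with many small bidders of value $1$ who want disjoint bundles.
A typical small bidder is served with probability about $1/\rho$.
A bidder of value $2$ who can pass for a typical small bidder therefore has utility about $1/\rho$.
Quadratic growth then gives a bidder of value $V$ a utility of about $V^2/\rho$.
Utility cannot exceed value, so $\rho$ is at least about $V$.
The small bidders dominate the welfare as long as there are roughly $V^2$ of them, which yields the square root.

Two difficulties stand in the way.
The first is that an approximation guarantee protects no particular bidder.
The mechanism may refuse to serve anyone who stands out, and a bidder who takes part in an attack stands out through the bids that overlap hers.
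She can blend in by planting the same overlapping bids on every small bidder, but she has to pay for those that win.
In Section~\ref{sec:fake} we show that fake bids are almost free when they all need a bundle that some other bidder values more highly (Claim~\ref{clm:guard} and Lemma~\ref{lem:ladder}).

The second difficulty is to force the quadratic growth.
We place two bids $a$ and $b$, both of value $T$, on disjoint bundles, together with rivals of slightly lower value who overlap both.
Each of $a$ and $b$ can use the other to make her own camouflage free, so each is guaranteed some utility $u$.
On the other hand, the pair could be the two identities of one more rival, who is owed almost nothing because she is symmetric to the others.
So the two payments must add up to almost the value that $a$ receives.
If both bids are served with probability $q$, this reads $2(Tq-u)\gtrsim Tq$, or $q\gtrsim 2u/T$.
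A bidder of slightly higher value can take the place of $a$ or of $b$, and gains $q$ per additional unit of value.
Thus $du/dT\gtrsim 2u/T$, which is quadratic growth.

There is a tension in the design of $a$.
Her bid must be satisfied by a \emph{part} of the bundle that she shares with the rivals, or else she is of no use to $b$.
Yet the rival who impersonates her needs the \emph{whole} bundle.
We give $a$ a small bonus for the whole bundle, and Lemma~\ref{lem:gadget} shows that delivering only the part makes utility grow even faster.
This is the only place where a bid is not single-minded.

\subsection{Related Work}

\subsubsection*{False-Name-Proof Combinatorial Auctions}
Yokoo et al.\ \cite{YSM04} show that VCG is FNP when the optimal welfare is submodular in the set of bidders.
Lehmann, Lehmann and Nisan \cite{LLN06} show that VCG is FNP for gross substitutes, but not for submodular valuations.
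Deterministic FNP mechanisms for general valuations are given in \cite{YSM01,Yok03}, and their prices and allocation rules are characterized by Yokoo \cite{Yok03} and Todo et al.\ \cite{TIYS09}.
The work closest to ours is that of Iwasaki et al.\ \cite{ICO10}, who match their $2/(m+1)$ bound for single-minded bidders.
Guo and Conitzer \cite{GC12} prove a bound of $1/m$, under the same axiom and again for deterministic mechanisms, when identities may be withdrawn after the auction.
In our model there is no withdrawal, and an attacker pays for every bid that she submits.

\subsubsection*{VCG under Attack}
Another line of work keeps VCG and weakens the solution concept.
Alkalay-Houlihan and Vetta \cite{AV14} study its equilibrium welfare under false-name bidding, Gafni, Lavi and Tennenholtz \cite{GLT20} take a Bayesian approach, and Gafni and Tennenholtz \cite{GT23} consider cautious bidders.
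We retain dominant strategies and allow any mechanism.

\subsubsection*{Fake Identities in Single-Parameter Settings}
Pan, Mazorra, Schlegel and Mamageishvili \cite{PMSM24} show that the second-price auction is the only symmetric, non-wasteful, truthful and Sybil-proof single-item mechanism.
Their proof adds Sybils one at a time and telescopes the utility of the high bidder, and Lemma~\ref{lem:ladder} adapts this idea.
Claim~\ref{clm:copies} follows the familiar principle that a bidder with many identical competitors gets almost no utility.
Versions of this principle appear in \cite{PMSM24} and in the analysis of transaction fee mechanisms by Chung and Shi \cite{CS23}.

\subsubsection*{Randomized Mechanisms}
The lottery of Section~\ref{sec:upper} is maximal-in-distributional-range in the sense of Dobzinski and Dughmi \cite{DD09}.
For such mechanisms, truthfulness in expectation under VCG payments is standard, and what needs proof is resistance to false names.
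Dughmi and Vondr\'ak \cite{DV11} prove lower bounds for truthful-in-expectation auctions by amplifying a gap level by level.
Our induction has a similar shape, but their gap comes from a bound on value queries, whereas ours comes from fake bids.

\section{Model and Preliminaries}

\subsection{Combinatorial Auctions}

There is a set $M$ of $m$ items.
A \emph{valuation}, or \emph{bid}, is a monotone function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$.
A bid \emph{involves} an item if adding that item changes its value for some set.
For $S\neq\emptyset$ and $w>0$, the \emph{single-minded} bid $\bid Sw$ has value $w$ for supersets of $S$, and $0$ for all other sets.
It is \emph{served} if it receives a superset of $S$.
A \emph{profile} is a finite list of bids, and we write $+$ and $-$ for adding and removing bids.

\begin{definition}[Mechanism]
A mechanism maps each profile $N$ to a distribution over tuples $(S_j)_{j\in N}$ of disjoint bundles, and to expected payments $p_j(N)\ge0$.
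It is anonymous: reordering the bids reorders the outcome in the same way.
The utility of a truthful bidder with valuation $v$ who faces the profile $B$ is
\[
u(v\mid B)=\E[v(S_v)]-p_v(B+v),
\]
where $S_v$ is her bundle in the profile $B+v$.
\end{definition}

Anonymity and non-negative payments are standard assumptions in this literature (see, e.g., \cite{GC12}).

\subsection{The Desiderata}

\begin{definition}[False-name-proofness]
A mechanism is FNP if for every valuation $v$ and all profiles $B$ and $A$,
\begin{equation}\label{eq:fnp}
u(v\mid B)\ \ge\ \E\Big[v\Big(\bigcup_{j\in A}S_j\Big)\Big]-\sum_{j\in A}p_j(B+A),
\end{equation}
where the bundles are those allocated in $B+A$.
We refer to the right-hand side as the utility that $v$ obtains by \emph{submitting} $A$.
\end{definition}

\begin{remark}
Taking $|A|=1$ gives truthfulness in expectation, and taking $A$ empty gives individual rationality.
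Hence $0\le u(v\mid B)\le v(M)$, and a bid $\bid Sw$ that is served with probability $q$ pays at most $wq$.
Deterministic FNP mechanisms, and distributions over them, are special cases of the definition.
\end{remark}

\begin{definition}[Approximation ratio]
Let $\OPT(N)$ be the maximum of $\sum_j v_j(S_j)$ over all allocations, and let $\SW(N)$ be the expectation of this sum under the mechanism.
The mechanism has ratio $\rho$ for $n$ bidders if $\SW(N)\ge\OPT(N)/\rho$ for every profile $N$ with at most $n$ bids.
\end{definition}

A mechanism is \emph{neutral} if renaming the items in all bids renames them in the allocation and leaves the payments unchanged.
The following claim is proved in Appendix~\ref{app:missing}.

\begin{claim}\label{clm:neutral}
If some FNP mechanism has ratio $\rho$ for $n$ bidders, then so does some neutral FNP mechanism.
\end{claim}

\section{Understanding Fake Bids}\label{sec:fake}

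\subsection{Two Identities Can Shield Each Other}

The following example is of the kind used in \cite{YSM04}.

\begin{example}
There are two items, and a rival bids $1$ for the pair.
Under VCG, an honest bidder must pay $1$ to win the pair.
If she instead bids $1$ for each item under a different name, she wins both and pays nothing, because either identity displaces the rival without help from the other.
\end{example}

A general mechanism can respond by charging the two identities anyway, or by serving them less often.
To limit these responses, we need each identity to be able to make further attacks of its own at little cost.

\subsection{Fake Bids That Are Almost Free}

Throughout this subsection, fix an FNP mechanism, a positive integer $D$, and $\gamma\in(0,1]$.

\begin{claim}\label{clm:copies}
If $B$ contains $k$ copies of $v=\bid Cw$, then $u(v\mid B)\le 2^{-k}w$.
\end{claim}
\begin{proof}
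For $k=0$ this holds because payments are non-negative.
For $k\ge1$, let $v$ face $B-v$ and submit two copies of $v$.
The two are never served together, and by anonymity each has utility $u(v\mid B)$.
So $u(v\mid B-v)\ge 2u(v\mid B)$, and the claim follows by induction.
\end{proof}

\begin{definition}[Guarded bid]
A bid $\bid Sw$ is \emph{guarded} in a profile if the profile contains $D$ copies of a bid $\bid C{w'}$ with $C\subseteq S$ and $w'\ge(1+\gamma)w$.
\end{definition}

\begin{claim}\label{clm:guard}
A guarded bid $\bid Sw$ pays at most $4w\,2^{-D}/\gamma$.
\end{claim}
\begin{proof}
Let $e=\bid Sw$ be guarded in $N$ by copies of $g=\bid C{w'}$, and let $q$ be the probability that $e$ is served.
Let $g$ face $N-g-e$ and submit both $g$ and $e$.
These bids are never served together, and she receives $C$ whenever either is served.
Her utility is thus at least $u(g\mid N-g)+(w'-w)q\ge(w'-w)q$.
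The profile that she faces contains $D-1$ copies of $g$, so Claim~\ref{clm:copies} gives $(w'-w)q\le 2^{1-D}w'$.
Since $w'/(w'-w)\le2/\gamma$, we get $q\le 4\cdot2^{-D}/\gamma$, and $e$ pays at most $wq$.
\end{proof}

An attacker who supplies her own guards must pay for them too.
The next lemma lets her do so cheaply when one other bidder values the guarding bundle more.

\begin{definition}[Ladder]
Let $C\neq\emptyset$, let $0<w<W$, and let $K$ be a positive integer.
For $1\le j\le K$, \emph{rung} $j$ consists of $D$ copies of $\bid C{w_j}$, where $w_j=w+j(W-w)/(2K)$.
The \emph{ladder} $G_j$ on $C$ consists of rungs $1,\dots,j$, and $G_0$ is empty.
\end{definition}

\begin{lemma}\label{lem:ladder}
Suppose that $N$ contains a bid $d$ with $W\le d(S)\le T$ whenever $C\subseteq S$, and $d(S)=0$ otherwise.
Let $\alpha_j$ be the probability that some bid of rung $j$ is served in $N+G_j$.
Then
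\[
\sum_{j=1}^K\alpha_j\le\frac{2T}{W-w}.
\]
\end{lemma}
\begin{proof}
Let $\phi_j=u(d\mid N-d+G_j)$.
Let $d$ face $N-d+G_{j-1}$ and submit $d$ together with rung $j$.
Whenever a bid of this rung is served, the bundle of the identity $d$ is worthless, while the union of her bundles is worth at least $W$.
In all other outcomes, the union is worth at least as much as the bundle of the identity $d$.
The rung pays at most $w_j\alpha_j$, so
\[
\phi_{j-1}\ \ge\ \phi_j+(W-w_j)\alpha_j\ \ge\ \phi_j+\tfrac12(W-w)\alpha_j.
\]
Summing over $j$ and using $\phi_0\le T$ and $\phi_K\ge0$ proves the lemma.
\end{proof}

\section{The Square-Root Lower Bound}\label{sec:lower}

\subsection{The Construction}

\subsubsection*{Parameters}
Fix integers $R\ge12$ and $L\ge1$, and set
\begin{gather*}
\delta=1/R,\qquad \theta=1+\delta^2,\qquad V=\theta^L,\qquad K=\lceil R^2V^2\rceil,\\
D=\lceil10\log_2K\rceil,\qquad \gamma=\frac{1}{2RK},\qquad n_0=4KL(R+D).
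\end{gather*}
For each \emph{level} $i\in\{0,\dots,L\}$, define a value $T_i=2\theta^i$ and a bundle size $s_i=R^{L-i}$.
Assume that $m\ge(K+5)s_0$, and fix a neutral FNP mechanism with ratio $\rho$ for $n_0$ bidders.

Since $V\ge1+L/R^2$ and $K\ge144$, each of $R,L,V,D$ is at most $K$.
All values below are at most $2V$.
By Claim~\ref{clm:guard}, in any profile,
\begin{equation}\label{eq:cheap}
\text{any $n_0$ or fewer guarded bids pay in total at most }\ 16\,n_0RKV\,2^{-D}\le\frac{128K^6}{K^{10}}\le\frac1K.
\end{equation}

\subsubsection*{Small bidders and spares}
Reserve disjoint sets $X_2,\dots,X_K$ of $s_0$ items each.
The \emph{small bidders} form the profile $B_0=\bid{X_2}1+\dots+\bid{X_K}1$.

For each level $i\ge1$ we define two kinds of bids.
\begin{itemize}
\item A \emph{plain bid} of level $i$ is $\bid Y{T_{i-1}}$, where $|Y|=s_i$.
\item A \emph{two-tier bid} of level $i$ is given by sets $X\subset Z$ with $|X|=s_i$ and $|Z|=s_{i-1}$.
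Its value is $T_{i-1}$ for supersets of $Z$, is $(1-\delta)T_{i-1}$ for other supersets of $X$, and is $0$ otherwise.
\end{itemize}
Reserve $s_{i-1}$ further items for each level $i\ge1$, and fix one bid of each kind on these items.
Let $\Delta=1+2\delta+\delta^3$.
The \emph{spare} $\sigma_i$ is a random profile, drawn independently for each level.
It is empty with probability $\delta^3/\Delta$, consists of the plain bid with probability $2\delta/\Delta$, and consists of the two-tier bid with probability $1/\Delta$.

The small bidders use $(K-1)s_0$ items and the spares use at most $2s_0$.
At least $4s_0$ items remain, and we call them the \emph{working items}.

\subsubsection*{Scenes}
We follow a sequence of attacks from level $L$ down to level $0$.
A scene records the bundle of the current attacker, together with the bids left behind by earlier attacks.

\begin{definition}[Scene]\label{def:scene}
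A \emph{scene of level $i$} is a pair $(X,F)$, where $X$ is a set of $s_i$ items and $F=F_{i+1}+\dots+F_L$ is a profile.
The items in $X$ and those involved in $F$ are working items, and there are at most $4s_i$ of them in total.
In addition, each $F_\ell$ has a non-empty \emph{core} $C_\ell$, disjoint from $X$, such that:
\begin{enumerate}
\item[(S1)] Every bid in $F_\ell$ has values at most $T_{\ell-1}$, and has value $0$ for every set that does not contain $C_\ell$.
\item[(S2)] At most $R$ bids in $F_\ell$ involve an item of $X$.
Each of them is single-minded and is guarded by $D$ copies, all in $F_\ell$, of a single-minded bid on $C_\ell$.
\item[(S3)] $F_\ell$ has at most $KD+(\ell-i)R$ bids.
\end{enumerate}
\end{definition}

The \emph{shadow} $H_X$ of the scene consists of the bids in $F$ that involve an item of $X$.
There are at most $RL$ of them.
Let $Y$ be a set of $s_i$ items that is disjoint from $X$ and not involved in $F$, and fix a bijection from $X$ to $Y$.
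We write $H_Y$ for the result of replacing, in each bid of $H_X$, the items of $X$ by their images.
Cores are disjoint from $X$, so each bid of $H_Y$ has the same core, value and guards as its original.

The quantity that we track is the worst-case utility per unit of value:
\[
Q_i=\inf_{(X,F)}\ \frac1{T_i}\,\E\Big[u\big(\bid X{T_i}\ \big|\ F+B_0+\sigma_1+\dots+\sigma_i\big)\Big].
\]
The infimum is over scenes of level $i$, and the expectation is over the spares.
A single working item together with the empty profile is a scene of level $L$, so $Q_L\le1$.

\subsection{Passing for a Small Bidder}

The next lemma is the only place where we use the approximation guarantee.

\begin{lemma}\label{lem:base}
$Q_0\ge\dfrac1{2\rho}-\dfrac2V$.
\end{lemma}
\begin{proof}
Let $(X,F)$ be a scene of level $0$.
The bidder $\bid X2$, facing $F+B_0$, submits $\bid X1$ together with $H_{X_2},\dots,H_{X_K}$.
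The resulting profile $N$ has at most
\[
K+L(KD+LR)+KRL\le n_0
\]
bids.
For each $k\ge2$, exchanging $X$ and $X_k$ along the bijection that defines $H_{X_k}$ maps $N$ to itself, up to the order of bids.
By neutrality and anonymity, the $K$ bids of value $1$ on $X,X_2,\dots,X_K$ are therefore served with a common probability $q$.

Every other bid in $N$ belongs to some $F_\ell$ or is a copy of a bid in $F_\ell$.
By (S1), it is worthless without $C_\ell$ and worth at most $T_{\ell-1}$.
Only one bid can receive $C_\ell$, so these bids contribute at most $\sum_{\ell=1}^LT_{\ell-1}\le2R^2V$ to the welfare.
As $\OPT(N)\ge K$, we obtain $Kq+2R^2V\ge K/\rho$, and hence $q\ge1/\rho-2/V$.

The bid $\bid X1$ pays at most $q$, and by \eqref{eq:cheap} the copies of the shadow pay at most $1/K$.
The attack thus has utility at least $q-1/K$.
Dividing by $T_0=2$ and using $K\ge V$ proves the lemma.
\end{proof}

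\subsection{Amplifying Utility}

Fix a level $i\ge1$ and a scene $(X,F)$ of level $i$.
Write
\[
T=T_{i-1},\qquad W=(1-\delta)T,\qquad w=(1-2\delta)T,\qquad B=F+B_0+\sigma_1+\dots+\sigma_{i-1}.
\]
Choose disjoint sets $Y_1,\dots,Y_R$ of $s_i$ working items each, and a further set $Y'$ of $(R-1)s_i$ working items, none of them used by the scene.
This is possible, since the total number of working items in use is then at most $(2R+3)s_i\le4s_{i-1}$.
Define the following bids:
\begin{itemize}
\item The \emph{rivals} $v_r=\bid{Z_r}w$ for $1\le r\le R$, where $Z_r=X\cup\bigcup_{r'\ne r}Y_{r'}$.
Note that $|Z_r|=s_{i-1}$.
\item The two-tier bid $a$ of level $i$ given by $X\subset Z_1$.
It has value $T$ for $Z_1$ and value $W$ for $X$.
\item The plain bid $b=\bid{Y_1}T$.
\end{itemize}
The bids $a$ and $b$ involve disjoint sets of items, and each of $v_2,\dots,v_R$ needs both $X$ and $Y_1$.
The argument centers on the profile
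\[
N=B+H_{Y_1}+v_2+\dots+v_R+a+b.
\]
Let $u_a=u(a\mid N-a)$ and $u_b=u(b\mid N-b)$.
Both depend on the spares $\sigma_1,\dots,\sigma_{i-1}$.
We first show that each of $a$ and $b$ can reach a scene of the next level down, by building a ladder under the other.

\begin{lemma}\label{lem:forced}
Both $\E[u_a]$ and $\E[u_b]$ are at least $T\big(Q_{i-1}-(2R+\frac12)/K\big)$.
\end{lemma}
\begin{proof}
We use ladders with parameters $w$, $W$ and $K$.
Consecutive values in $w,w_1,\dots,w_K$ differ by $\delta T/(2K)=\gamma T$, and all are below $T$.
So the top rung of a ladder on $C$ guards the lower rungs, as well as every rival whose bundle contains $C$.

\smallskip\noindent\emph{The attack of $a$.}
Let $X'=Z_1$, and let $G_j$ be the ladder on $Y_1$.
For $1\le j\le K$, bidder $a$ can submit $a'=\bid{X'}T$ together with $G_j$.
Since $a(S)\ge a'(S)$ for all $S$,
\begin{equation}\label{eq:descend}
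u_a\ \ge\ u(a'\mid N-a+G_j)-\big(\text{payment of $G_j$ in }N-a+a'+G_j\big).
\end{equation}
Apply Lemma~\ref{lem:ladder} to the profile $N-a+a'$, with $d=b$ and $C=Y_1$.
For $j$ chosen uniformly at random, the expected payment of the top rung is at most
\[
T\cdot\frac1K\cdot\frac{2T}{\delta T}=\frac{2RT}K.
\]
By \eqref{eq:cheap}, the lower rungs pay at most $1/K\le T/(2K)$.

Next, $N-a+G_j=F'+B_0+\sigma_1+\dots+\sigma_{i-1}$, where $F'=F'_i+\dots+F'_L$ is defined by
\[
F'_i=v_2+\dots+v_R+b+G_j,\qquad
F'_\ell=F_\ell+(\text{the bids of $H_{Y_1}$ copied from $F_\ell$})\quad\text{for }\ell>i.
\]
We check that $(X',F')$ is a scene of level $i-1$, with $C_i=Y_1$ and the old cores.
The sizes and the item count were verified above, and all cores are disjoint from $X'$.
Property (S1) holds by construction.
For (S2), the bids of $F'_i$ that involve $X'$ are the $R-1$ rivals, which are guarded by the top rung.
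For $\ell>i$, the bids of $F'_\ell$ that involve $X'$ are those of the original shadow.
For (S3), $F'_i$ has at most $KD+R$ bids, and each $F_\ell$ has gained at most $R$.

For each fixed $j$, this scene does not depend on the spares.
So the expectation over the spares of the first term on the right of \eqref{eq:descend} is at least $TQ_{i-1}$.
Averaging \eqref{eq:descend} over the spares and over $j$ proves the bound for $a$.

\smallskip\noindent\emph{The attack of $b$.}
Now let $X'=Y_1\cup Y'$, and let $G_j$ be the ladder on $X$.
Bidder $b$ submits $b'=\bid{X'}T$ together with $G_j$, and $b(S)\ge b'(S)$ for all $S$.
Lemma~\ref{lem:ladder} applies to $N-b+b'$ with $d=a$ and $C=X$, and gives the same bound on the payment.
Set $F'_i=v_2+\dots+v_R+a+G_j$ with core $C_i=X$, and define $F'_\ell$ for $\ell>i$ as before.
All cores are disjoint from $X'$, and (S1) and (S3) hold as before.
The bids of $F'_i$ that involve $X'$ are again the rivals, guarded by the top rung.
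For $\ell>i$, the bids of $F'_\ell$ that involve $X'$ are now those of $H_{Y_1}$.
Hence $(X',F')$ is a scene of level $i-1$, and the same averaging completes the proof.
\end{proof}

We now go in the opposite direction, and show that the attacker of level $i$ can reach $N$ whichever spare she meets.
Fix $\sigma_1,\dots,\sigma_{i-1}$.
Let $U_0$, $U_1$ and $U_2$ denote $u(\bid X{\theta T}\mid B+\sigma_i)$ when $\sigma_i$ is empty, plain and two-tier, respectively.

\begin{lemma}\label{lem:gadget}
$\delta^3U_0+2\delta U_1+U_2\ \ge\ (2\delta+\delta^2)u_a+(1+\delta^2)u_b-(1+\delta)^2/K$.
\end{lemma}
\begin{proof}
In the profile $N$, let $x$ be the probability that $a$ receives $Z_1$, let $y$ be the probability that $a$ receives $X$ but not all of $Z_1$, and let $z$ be the probability that $b$ is served.
The payments of $a$ and $b$ are then
\[
p_a=Tx+Wy-u_a,\qquad p_b=Tz-u_b.
\]
By \eqref{eq:cheap}, each of $H_X$ and $H_{Y_1}$ pays at most $1/K$ in $N$.

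\smallskip\noindent\emph{Empty spare.}
The attacker submits all $R$ rivals.
At most one is served, and in that case she receives $X$, which she values above $w$.
So $U_0$ is at least the sum of the rivals' utilities in $B+v_1+\dots+v_R$.
These utilities are equal by neutrality, because $B$ does not involve any $Y_r$.
Therefore
\[
\delta U_0\ge u(v_1\mid B+v_2+\dots+v_R).
\]
In turn, $v_1$ can submit $a$, $b$ and $H_{Y_1}$.
This produces $N$, and gives her $Z_1$ with probability at least $x$.
Hence
\begin{equation}\label{eq:U0}
\delta U_0\ \ge\ wx-p_a-p_b-\frac1K\ =\ u_a+u_b-2\delta Tx-Wy-Tz-\frac1K.
\end{equation}

\smallskip\noindent\emph{Plain spare.}
The spare shares no items with $B$ or $X$, so by neutrality we may take it to be $b$.
The attacker submits $a$, the rivals $v_2,\dots,v_R$, and $H_{Y_1}$, which produces $N$.
She receives $X$ whenever $a$ receives it or a rival is served, and these events are disjoint.
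Each rival pays at most $w<\theta T$ times its probability of being served, so the net contribution of the rivals is non-negative.
Hence
\begin{equation}\label{eq:U1}
U_1\ \ge\ \theta T(x+y)-p_a-\frac1K\ =\ u_a+\delta^2Tx+(\delta+\delta^2)Ty-\frac1K.
\end{equation}

\smallskip\noindent\emph{Two-tier spare.}
Rename the items so that $X$ is sent to $Y_1$, along the bijection that defines $H_{Y_1}$, and the spare is sent to $a$.
Keep fixed all items outside $X$ that are involved in $B$.
By neutrality,
\[
U_2=u\big(\bid{Y_1}{\theta T}\ \big|\ B-H_X+H_{Y_1}+a\big).
\]
This bidder submits $b$, the rivals $v_2,\dots,v_R$, and $H_X$, which again produces $N$.
She receives $Y_1$ whenever $b$ or a rival is served, and these events are disjoint.
As before, the net contribution of the rivals is non-negative, so
\begin{equation}\label{eq:U2}
U_2\ \ge\ \theta Tz-p_b-\frac1K\ =\ u_b+\delta^2Tz-\frac1K.
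\end{equation}

\smallskip
Add $\delta^2$ times \eqref{eq:U0}, $2\delta$ times \eqref{eq:U1}, and \eqref{eq:U2}.
The terms in $x$ and $z$ cancel.
The coefficient of $y$ is $2\delta^2(1+\delta)T-\delta^2W\ge0$.
The remaining terms give the stated inequality.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\mu=(1+2\delta+2\delta^2)/(\Delta\theta)$.
Then $Q_i\ge\mu\,(Q_{i-1}-3R/K)$ for every $i\ge1$, and
\[
\mu\ \ge\ \frac{\theta}{1+6\delta^3}\ \ge\ 1.
\]
\end{lemma}
\begin{proof}
The left-hand side of Lemma~\ref{lem:gadget} is $\Delta$ times the expectation of $u(\bid X{T_i}\mid B+\sigma_i)$ over $\sigma_i$.
Take the expectation over the other spares and apply Lemma~\ref{lem:forced}.
Since $(1+\delta)^2\le1+2\delta+2\delta^2$ and $T\ge2$, we get
\[
\Delta\cdot\E\big[u(\bid X{T_i}\mid B+\sigma_i)\big]\ \ge\ (1+2\delta+2\delta^2)\,T\Big(Q_{i-1}-\frac{2R+1}K\Big).
\]
Dividing by $\Delta T_i=\Delta\theta T$ and taking the infimum over scenes gives the recurrence.
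The bound on $\mu$ follows from $\delta\le1/12$ and
\[
\Delta\theta^2=1+2\delta+2\delta^2+5\delta^3+\delta^4+4\delta^5+\delta^7\le(1+2\delta+2\delta^2)(1+6\delta^3).\qedhere
\]
\end{proof}

\subsection{Putting the Levels Together}

\begin{proposition}\label{prop:general}
If $m\ge(K+5)R^L$, then every FNP mechanism with ratio $\rho$ for $n_0$ bidders satisfies
\[
\frac1{2\rho}\ \le\ \frac{e^{6L/R^3}+2}{V}+\frac{3L}{RV^2}.
\]
\end{proposition}
\begin{proof}
By Claim~\ref{clm:neutral} we may assume neutrality.
Since $\mu\ge1$, Lemma~\ref{lem:step} gives $\mu^{-i}Q_i\ge\mu^{-(i-1)}Q_{i-1}-3R/K$.
Summing over $i$ and using $Q_L\le1$,
\[
Q_0\ \le\ \mu^{-L}+\frac{3RL}K\ \le\ \frac{e^{6L/R^3}}V+\frac{3L}{RV^2}.
\]
The proposition now follows from Lemma~\ref{lem:base}.
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $c,c'>0$ such that the following holds for all sufficiently large $n$.
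If $m\ge\exp(c'\log^3n\,\log\log n)$, then every FNP mechanism for $m$ items has ratio at least
\[
c\,\frac{\sqrt n}{\log^3n}
\]
for $n$ bidders.
This holds even if all valuations and bids are restricted to be single-minded or to have two nested desired bundles.
\end{theorem}
\begin{proof}
Take $L=R^3$, so that $e^{R-1}\le V\le e^R$.
For large $R$ we have $3L/(RV^2)\le1/V$, and Proposition~\ref{prop:general} gives $\rho\ge V/(2e^6+6)=\Omega(e^R)$.
Moreover, $K=O(R^2e^{2R})$ and $D=O(R)$, so $n_0\le c_0R^6e^{2R}$ for an absolute constant $c_0$.
Given $n$, choose the largest $R$ with $c_0R^6e^{2R}\le n$.
Then $R=\Theta(\log n)$ and $e^R=\Omega(\sqrt n/\log^3n)$, and the construction needs $(K+5)R^{R^3}=\exp(O(\log^3n\,\log\log n))$ items.
Every valuation and every bid used in the proof is single-minded or two-tier.
\end{proof}

\begin{corollary}\label{cor:poly}
For every $\eta>0$ there is a constant $c_\eta$ such that, for all sufficiently large $n$ and all $m\ge n^{c_\eta}$, every FNP mechanism for $m$ items has ratio at least $n^{1/2-\eta}$ for $n$ bidders.
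\end{corollary}
\begin{proof}
Fix $R>12$ with $6/R<\eta$, and let $L$ grow.
As $V\ge e^{L/(2R^2)}$, we have $e^{6L/R^3}\le V^{12/R}$ and $L=O(\log V)$, where constants may depend on $R$.
Proposition~\ref{prop:general} gives $\rho=\Omega(V^{1-12/R})$, with $n_0=O(V^2\log^2V)$ bidders and $(K+5)R^L=V^{O(1)}$ items.
Increasing $L$ by one changes $V$ by a constant factor, so for every large $n$ we can choose $L$ with $n_0\le n$ and $V=\Theta(\sqrt n/\log n)$.
\end{proof}

\section{A Matching Mechanism}\label{sec:upper}

To see that the exponent in Theorem~\ref{thm:main} is the right one, we analyze a mechanism in which utility grows slightly faster than quadratically.
Fix $\eta\in(0,1]$, and let
\[
\kappa=2+\eta,\qquad \kappa'=\frac{\kappa}{\kappa-1},\qquad \tau=\sqrt{\eta/14}.
\]
For a profile $N$, define
\[
h(N)=\max_jv_j(M),\qquad
\Gamma(N)=\max_{(S_j)}\Big(\sum_jv_j(S_j)^\kappa\Big)^{1/\kappa},\qquad
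\Phi(N)=\max\{h(N),\,\tau\Gamma(N)\}.
\]
The maximum defining $\Gamma$ is over allocations, and all three quantities are $0$ for the empty profile.
Adding bids cannot decrease $\Phi$.

\begin{definition}[Norm lottery]
All ties are broken uniformly at random.

\noindent\textbf{Allocation rule:}
If $h(N)\ge\tau\Gamma(N)$, give all the items to a bidder who attains $h(N)$.
Otherwise, choose an allocation $(S_j)$ that attains $\Gamma(N)$, and let $x_j=v_j(S_j)/\Gamma(N)$.
Draw a single uniform $\xi\in[0,1]$, and give $S_j$ to bidder $j$ if and only if $\xi<\tau x_j^{\kappa-1}$.

\noindent\textbf{Payment rule:}
Bidder $j$ pays her expected declared value minus $\Phi(N)-\Phi(N-j)$.
\end{definition}

By the payment rule, $u(v\mid B)=\Phi(B+v)-\Phi(B)$.
The routine proof of the next claim is in Appendix~\ref{app:missing}.

\begin{claim}\label{clm:basic}
The norm lottery has non-negative payments, and $\SW(N)=\Phi(N)$.
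\end{claim}

\begin{theorem}\label{thm:upper}
The norm lottery is FNP, for any number of bids.
For $k\ge3$ and $\eta=1/\ln k$, it satisfies $\SW(N)\ge\OPT(N)/(5\sqrt{k\ln k})$ whenever $\min\{|N|,m\}\le k$.
\end{theorem}
\begin{proof}
\emph{Welfare.}
At most $k$ bidders have positive value in an optimal allocation, so H\"older's inequality gives $\OPT(N)\le k^{1-1/\kappa}\Gamma(N)$.
Since $1-1/\kappa\le\frac12+\frac\eta4$ and $\SW(N)\ge\tau\Gamma(N)$, the ratio is at most $e^{1/4}\sqrt{14k\ln k}\le5\sqrt{k\ln k}$.

\smallskip\noindent\emph{False-name-proofness.}
Let $v$ face $B$ and submit a non-empty profile $A$.
Let $N=B+A$, and fix the tie-breaking.
Denote the utility of the attack by $\Pi$.
We show that $\Pi\le\Phi(B+v)-\Phi(B)$, noting that the right-hand side is non-negative.

Suppose first that all the items go to one bid $j$.
If $j\notin A$, then $\Pi\le0$.
If $j\in A$, it pays $\Phi(N-j)\ge\Phi(B)$, so $\Pi\le v(M)-\Phi(B)\le\Phi(B+v)-\Phi(B)$.

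Otherwise, scale all values so that $\Gamma(N)=1$.
Then $\Phi(N)=\tau$, and $x_j\le h(N)<\tau$ for all $j$.
Let bid $1$ have the largest $x_j$ in $A$, and set
\[
t=v\Big(\bigcup_{j\in A}S_j\Big),\qquad y=\sum_{j\in A}x_j^\kappa,\qquad z=y-x_1^\kappa.
\]
The attacker receives nothing unless bid $1$ receives its bundle, so her expected value is at most $\tau tx_1^{\kappa-1}$.
Bid $j$ pays $\tau x_j^\kappa-u_j$, where
\begin{equation}\label{eq:uj}
u_j=\Phi(N)-\Phi(N-j)\ \le\ \tau\big(1-(1-x_j^\kappa)^{1/\kappa}\big)\ \le\ \frac{\tau x_j^\kappa}{\kappa(1-\tau^2)}.
\end{equation}
We distinguish three cases.

If $t\ge2\tau$, then $\Pi\le\tau^\kappa t\le t/2\le t-\tau\le\Phi(B+v)-\Phi(B)$.

If $t<2\tau$ and $y>6\tau^2$, her expected value is at most $2\tau^3$.
By \eqref{eq:uj} and $\kappa(1-\tau^2)\ge3/2$, she pays at least $\tau y/3>2\tau^3$.
So $\Pi<0$.

In the remaining case, $y\le6\tau^2$.
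Let $J=tx_1^{\kappa-1}+1-y$.
Using $u_1\le\tau-\Phi(B)$ for bid $1$, and \eqref{eq:uj} for the other bids of $A$, we get
\begin{equation}\label{eq:attack}
\Pi+\Phi(B)\ \le\ \tau\Big(J+\frac{z}{\kappa(1-\tau^2)}\Big).
\end{equation}
One allocation for $B+v$ gives $\bigcup_{j\in A}S_j$ to $v$ and leaves the other bundles unchanged.
Hence $\Phi(B+v)\ge\tau(t^\kappa+1-y)^{1/\kappa}$.
By H\"older's inequality,
\[
J\le(t^\kappa+1-y)^{1/\kappa}\,(x_1^\kappa+1-y)^{1/\kappa'}=(t^\kappa+1-y)^{1/\kappa}\,(1-z)^{1/\kappa'}.
\]
Together with $(1-z)^{-1/\kappa'}\ge1+z/\kappa'$ and $J\ge1-y$, this yields
\begin{equation}\label{eq:honest}
\Phi(B+v)\ \ge\ \tau\Big(J+\frac{(1-y)z}{\kappa'}\Big).
\end{equation}
Finally,
\[
(\kappa-1)(1-y)(1-\tau^2)\ \ge\ (1+\eta)(1-7\tau^2)\ =\ (1+\eta)(1-\eta/2)\ \ge\ 1,
\]
so the right-hand side of \eqref{eq:honest} is at least that of \eqref{eq:attack}.
\end{proof}

\begin{corollary}
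Let $\rho^*(n)$ be the supremum, over the number of items, of the best ratio that an FNP mechanism achieves for $n$ bidders.
Then
\[
\Omega\big(\sqrt n/\log^3n\big)\ \le\ \rho^*(n)\ \le\ O\big(\sqrt{n\log n}\big).
\]
\end{corollary}

\section{Discussion}\label{sec:discussion}

When identities are verified and computation is unrestricted, truthfulness costs no welfare.
When identities are free, it costs a factor of about $\sqrt n$.
The two sides of this result have a common explanation.
In Lemma~\ref{lem:gadget}, two identities that shield each other must each pay about half of their value, which forces a bidder's chance of winning to grow at least linearly with her value.
In the norm lottery, that chance grows just faster than linearly, and this is enough to defeat every attack.

Several questions remain open.
The first is the dependence on the number of items.
Corollary~\ref{cor:poly} and Theorem~\ref{thm:upper} place the optimal ratio between $m^{\Omega(1)}$ and $O(\sqrt{m\log m})$.
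Our construction cannot close this gap as it stands, because its bundles grow by a factor of $R$ at every level.
The second is the polylogarithmic gap in $n$.
The third concerns narrower classes of valuations.
Our proof uses two-tier bids, so it does not apply when all bids are single-minded.
It also relies on complementarities, and we do not know whether a constant ratio is possible for submodular valuations.

\appendix
\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Claim~\ref{clm:neutral}]
For a permutation $\pi$ of the items, consider the mechanism that renames the items in every bid by $\pi$, runs the given mechanism, and renames the allocated items by $\pi^{-1}$.
It is FNP and has the same ratio.
Now choose $\pi$ uniformly at random.
Condition \eqref{eq:fnp} and the welfare guarantee are linear in the allocation distribution and the payments, so both are preserved.
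The resulting mechanism is neutral.
The same argument applies to any class of bids that is closed under renaming items, such as the class in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:basic}]
Suppose that all the items go to bidder $j$.
The welfare is $h(N)=\Phi(N)$, and $j$ pays $\Phi(N-j)\ge0$.
Removing any other bidder leaves $h$ unchanged and does not increase $\Gamma$.
It therefore leaves $\Phi$ unchanged, and that bidder pays $0$.

Otherwise, the expected value of bidder $j$ is $\tau x_j^{\kappa-1}v_j(S_j)=x_j^\kappa\Phi(N)$.
These values sum to $\Phi(N)$, because $\sum_jx_j^\kappa=1$.
Keeping the bundles of the other bidders shows that
\[
\Phi(N-j)\ \ge\ (1-x_j^\kappa)^{1/\kappa}\,\Phi(N)\ \ge\ (1-x_j^\kappa)\,\Phi(N).
\]
So $\Phi(N)-\Phi(N-j)$ is at most the expected value of bidder $j$, and her payment is non-negative.
\end{proof}

\end{document}
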